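\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{{\rm U}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Vol}{\operatorname{Vol}}
\numberwithin{equation}{section}

\begin{document}
\title[Toric Yamabe invariants]{The Yamabe invariants of toric four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the equivariant Yamabe invariant of every effective
$2$-torus action on a closed simply connected four-manifold.
It equals $12\sqrt2\,\pi$ if the stabilizer data form an essential loop
in the Farey graph, and $8\sqrt6\,\pi$ otherwise. Consequently, among
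toric conformal classes on such manifolds of non-zero signature, which include
all Joyce metrics on $n\#\CP^2$, $n\ge1$, the Fubini-Study class is the unique
maximizer of the Yamabe constant. The main new tool is a
folding procedure which reduces the stabilizer data to those of $\CP^2$.
\end{abstract}
\maketitle

\section{Introduction}

The Yamabe constant of a conformal class on a closed four-manifold $M$ is
\begin{align}\label{Yam}
Y(M,[g])=\inf_{\hat g\in[g]}\ \Vol(\hat g)^{-1/2}\int_M s_{\hat g}\,dV_{\hat g},
\end{align}
where $s$ is the scalar curvature. Its supremum over all
conformal classes is the Yamabe invariant $Y(M)$, which is at most
$Y(S^4)=8\sqrt6\,\pi$ \cite{Aubin}. LeBrun proved that
$Y(\CP^2)=12\sqrt2\,\pi$, the value of the Fubini-Study metric
\cite{LeBrun1997}, and Kobayashi's connected sum inequality
\cite{Kobayashi} then gives $Y(n\#\CP^2)\ge 12\sqrt2\,\pi$. It is a long-standing
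problem to decide whether any conformal class on $n\#\CP^2$ does better than
this. Gursky and LeBrun obtained the upper bound $4\pi\sqrt{2n+16}$
\cite{GurskyLeBrun}, which improves on $Y(S^4)$ only for $n\le3$.

Natural classes to test are the self-dual ones found by Poon
\cite{Poon}, LeBrun \cite{LeBrun1991} and Joyce \cite{Joyce}; limiting values of
the Yamabe constants of LeBrun metrics were studied by Viaclovsky
\cite{Viaclovsky}. Joyce metrics are invariant under the torus
$T=\U(1)\times\U(1)$. They exhaust the toric self-dual structures on
$n\#\CP^2$ by a theorem of Fujiki \cite{Fujiki}, and Honda and Viaclovsky
identified the toric LeBrun metrics among them explicitly \cite{HV}.
In this paper we settle the problem for all $n$ and for every toric conformal class,
self-dual or not.

By a \emph{toric four-manifold} we mean a closed simply connected
four-manifold $M$ with a smooth effective action of $T$. By Orlik and Raymond
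\cite{OR}, the orbit space $D$ is a disc, and the action is free over its
interior $D^\circ$. The $k=\chi(M)$ fixed points give $k$ \emph{corners}, which divide
$\partial D$ into open \emph{edges} $E_1,\dots,E_k$. The stabilizer over
$E_i$ is the circle generated by a primitive vector $\pm v_i\in\ZZ^2$,
with $\det(v_i,v_{i+1})=\pm1$, and these data determine $M$ up to
equivariant diffeomorphism. The \emph{Farey graph} has the
primitive vectors modulo sign as its vertices, two of them being adjacent when
their determinant is $\pm1$. Thus $\gamma=(v_1,\dots,v_k)$ is a loop in
this graph. We call a loop \emph{essential} if it is not null-homotopic in the graph.

For a $T$-invariant conformal class, let $Y_T(M,[g])\ge Y(M,[g])$ be the
infimum \eqref{Yam} taken over invariant metrics \cite{HebeyVaugon}. The
equivariant Yamabe invariant $Y_T(M)$ is the supremum of $Y_T(M,[g])$ over all
invariant classes. Our main result is the following.

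\begin{theorem}\label{main}
For any toric four-manifold $M$,
\begin{align*}
Y_T(M)=
\begin{cases}
12\sqrt2\,\pi & \text{if $\gamma$ is essential},\\
8\sqrt6\,\pi & \text{otherwise}.
\end{cases}
\end{align*}
In the first case, an invariant class attains the supremum only if it is
the Fubini-Study class on $\CP^2$.
\end{theorem}

\begin{corollary}\label{cor}
If $M$ is a toric four-manifold of non-zero signature, then every
invariant conformal class satisfies $Y(M,[g])\le12\sqrt2\,\pi$, with
equality only for the Fubini-Study class. In particular,
$Y(n\#\CP^2,[g])<12\sqrt2\,\pi$ for every Joyce metric with $n\ge2$.
\end{corollary}

The upper bound comes from an explicit test metric. We select
three of the fixed points, use them to identify $D$ conformally with the orbit space of
$\CP^2$, and rescale $g$ so that corresponding orbits have equal area.
The symmetry is used throughout, and we do not determine the
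non-equivariant invariant $Y(n\#\CP^2)$.

The idea of fixing the orbit areas and exploiting convexity in the
remaining variables appears in the work of Chu and Stern \cite{ChuStern} on
Einstein metrics on $n\#(S^2\times S^2)$; see also \cite{LiSun} for the
general theory of toric Einstein metrics. Convexity of the energy of maps to the
hyperbolic plane is familiar from axisymmetric mass inequalities
\cite{SchoenZhou}, and our lower bounds follow from Sung's surgery theorem \cite{Sung}.
What is new is the folding in Section~\ref{sec:fold}, which permits a
sharp comparison between manifolds with different stabilizer data.

\section{A folding of the orbit shapes}\label{sec:fold}

We first fix notation. Regard the hyperbolic plane $\H^2$ as the space of
positive definite symmetric forms $\Phi$ on $\RR^2$ of determinant one, with the metric
$\frac12\operatorname{tr}\big((\Phi^{-1}d\Phi)^2\big)$. For a primitive vector $v$, put
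\begin{align*}
B_v(\Phi)=\log\Phi(v,v).
\end{align*}
This is a Busemann function for an ideal point, which we also call $v$. It is convex, and its
gradient is the unit vector $\operatorname{diag}(1,-1)$ in a $\Phi$-orthonormal basis
whose first vector is parallel to $v$. Since $\Phi(u,u)\Phi(v,v)\ge\det(u,v)^2$, we have
\begin{align}\label{sum}
B_u+B_v\ge0\qquad(u\neq\pm v).
\end{align}
The geodesic joining adjacent vertices $a,b$ of the Farey graph is
$\{\Phi(a,b)=0\}$, and $B_a=-B_b$ is an arclength parameter on it.
These geodesics are disjoint, and they cut $\H^2$ into ideal triangles, the
\emph{Farey triangles}.

Let $g$ be an invariant metric on a toric four-manifold $M$. Let $h$ be
the quotient metric on $D^\circ$, let $G$ be the Gram form of the Killing fields
(integral vectors having period $2\pi$), and set
\begin{align*}
\rho=\sqrt{\det G},\qquad \Phi=G/\rho:D^\circ\to\H^2 .
\end{align*}
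The orbits have area $4\pi^2\rho$, and their shape $\Phi$ depends only on $[g]$.
We need the following standard description of the boundary behavior.

\begin{lemma}\label{local}
One can identify $D$ with the closed unit disc, conformally for $h$, so that the
following holds. Let $z=x+iy$ be a M\"obius coordinate taking $D^\circ$ to $\{y>0\}$ and
a point $p\in\partial D$ to $0$. If $p\in E_i$, then near $p$, in an integral basis
beginning with $v_i$,
\begin{align}\label{edge}
h=e^{2\sigma}|dz|^2,\qquad
G=\begin{pmatrix}y^2f_1&y^2f_3\\y^2f_3&f_2\end{pmatrix},\qquad
f_1=e^{2\sigma}\text{ on }\{y=0\}.
\end{align}
If $p$ is a corner, write $z=\zeta^2$ with $\zeta=r_1+ir_2$. Then near $p$, in the basis
given by the two adjacent edges,
\begin{align}\label{corner}
h=e^{2\sigma}|d\zeta|^2,\qquad
G=\begin{pmatrix}r_1^2f_1&r_1^2r_2^2f_3\\r_1^2r_2^2f_3&r_2^2f_2\end{pmatrix},\qquad
f_j=e^{2\sigma}\text{ on }\{r_j=0\}.
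\end{align}
Here $f_1,f_2>0$, and $\sigma,f_1,f_2,f_3$ are smooth functions of $(x,y^2)$,
respectively of $(r_1^2,r_2^2)$. All such functions are smooth on $M$.
\end{lemma}

\begin{proof}
Near a fixed point take coordinates $(z_1,z_2)\in\mathbb C^2$ in which the action is standard,
and for the moment let $r_j=|z_j|$. The smooth invariant functions are the smooth
functions of $(r_1^2,r_2^2)$. Both $d(r_j^2)$ and the $j$-th Killing field vanish on
$\{z_j=0\}$. This gives the form of $G$. It also shows that $g^{-1}(dr_j,dr_j)$
and $g^{-1}(dr_1,dr_2)/(r_1r_2)$ are smooth in $(r_1^2,r_2^2)$. Hence $h$
extends to a smooth metric on the $(r_1,r_2)$-plane, invariant under both
reflections. Choose an isothermal coordinate $\zeta$ equivariant for these reflections. This
multiplies each $r_j$ by a positive smooth function of $(r_1^2,r_2^2)$,
so the form of $G$ is preserved. The condition $f_j=e^{2\sigma}$ says that the cone angle
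is $2\pi$. Along an edge the argument is the same, with one reflection.

These coordinates, with $\zeta^2$ used at the corners, make $D$ a bordered Riemann surface,
which we uniformize. By Schwarz reflection, a M\"obius coordinate, or at a corner its square
root, is again an equivariant isothermal coordinate.
\end{proof}

Let $r$ be the Euclidean distance in $D$ to the nearest corner. In estimates, $y$ may be
read as the distance to $\partial D$. Up to the isometry of $\H^2$ induced by a diagonal
matrix, $\Phi$ in \eqref{corner} is the normalization of
\begin{align}\label{reduced}
\begin{pmatrix}f_1&r_1r_2f_3\\r_1r_2f_3&f_2\end{pmatrix},
\end{align}
the translation length being $\log(r_1/r_2)$. The same holds in \eqref{edge}, with $y$ in
place of both $r_1r_2$ and $r_1/r_2$. It follows that, in the Euclidean norm,
\begin{align}\label{grad}
|d\Phi|\le C/y .
\end{align}
Let $N_i\subset D^\circ$ be the open lens between $E_i$ and a circular arc with
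the same endpoints, meeting $E_i$ at a small angle. By Lemma~\ref{local} we can fix this angle
so that the $N_i$ are disjoint and
\begin{align}\label{lens}
\Phi(v_i,v_i)\asymp y/r\quad\text{and}\quad B_{v_i}\circ\Phi<0\qquad\text{on }N_i .
\end{align}

By a \emph{folding} of $\Phi$ we mean a locally Lipschitz map
$\Psi:D^\circ\to\H^2$ together with \emph{labels} $\lambda=(\lambda_1,\dots,\lambda_k)$,
which are vertices of the Farey graph, such that cyclically consecutive labels are equal or
adjacent, and
\begin{align}\label{folding}
|d\Psi|\le|d\Phi|\ \text{ a.e.},\qquad
B_{\lambda_i}\circ\Psi\le B_{v_i}\circ\Phi\ \text{ on }N_i .
\end{align}
A folding is \emph{essential} if the loop $\lambda$ is essential. Of course
$(\Phi,\gamma)$ is itself a folding.

\begin{theorem}\label{fold}
If $\gamma$ is essential, then $\Phi$ has a folding whose labels are, up to a cyclic shift,
\begin{align*}
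(a,\dots,a,\ b,\dots,b,\ c,\dots,c),
\end{align*}
where $a,b,c$ are the vertices of a Farey triangle and each of them occurs.
\end{theorem}

\begin{proof}
We begin by describing a way to modify a folding $(\Psi,\lambda)$. Let $L$ be a
geodesic, with open sides $H^\pm$, and assume that
\begin{align}\label{off}
B_{\lambda_i}\ge0\text{ on }L\quad\text{whenever $\lambda_i$ is not an endpoint of }L.
\end{align}
For such $i$, \eqref{lens} and \eqref{folding} show that $\Psi(N_i)$ lies on the
same side of $L$ as $\lambda_i$. A \emph{run} is a maximal sequence of consecutive edges whose
labels lie on one side of $L$, the endpoints of $L$ belonging to neither side. We regard
a run as an open arc of $\partial D$. Let $X^\pm$ be the union of
$\Psi^{-1}(H^\pm)$ and the runs on that side. A \emph{block} is the
collection of runs in one path component of $X^+$ or of $X^-$.
Two paths in a closed disc which join interlaced pairs of boundary points must meet. Therefore
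\emph{distinct blocks do not interlace}.

Let $R:\H^2\to\H^2$ be $1$-Lipschitz and equal to the identity on $L$. Given some blocks,
replace $\Psi$ by $R\circ\Psi$ on the path components which define them, and
call the result $\Psi'$. The set on which $R$ is applied is a union of components of the open set
$\Psi^{-1}(\H^2\setminus L)$. Any segment leaving this set meets $\Psi^{-1}(L)$, where
$\Psi'=\Psi$. Hence $\Psi'$ is locally Lipschitz, and $|d\Psi'|\le|d\Psi|$ almost everywhere.
If $E_i$ lies in a run, then $R$ is applied on all of $N_i$ or nowhere on $N_i$, according
to whether its block was chosen. We use this operation with two choices of $R$.

\smallskip
\emph{Step 1: reduction to a triangle.}
Choose an essential folding whose labels are vertices of a convex ideal polygon $P$ made of as few
Farey triangles as possible. Suppose that $P$ is not a triangle, and let $L$ be a Farey geodesic
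dividing it, with endpoints $a,b$. On $L$ we have
$$\Phi(ma+nb,ma+nb)=m^2\Phi(a,a)+n^2\Phi(b,b).$$
Thus $B_v\ge B_a$ on $L$ for $v\ne b$, and $B_v\ge\log2$ on $L$ for $v\neq a,b$.
In particular \eqref{off} holds. On each closed side of $L$ define
\begin{align*}
\delta=\min_v B_v,
\end{align*}
where $v$ runs over $a$ and the vertices of $P$ strictly on that side. Then $\delta$ is
$1$-Lipschitz, and $\delta=B_a$ on $L$. Let $R(q)$ be the point of $L$ at which
$B_a$ takes the value $\delta(q)$. This is a $1$-Lipschitz retraction onto $L$. On each side,
$B_a\circ R\le B_v$ for all $v$ occurring in the minimum, and
$B_b\circ R=-\delta\le B_b$ by \eqref{sum}. As Farey geodesics do not cross $L$, the two edges
next to a run are labelled $a$ or $b$. So applying $R$ on any set of blocks, and changing all of
their labels to $a$, produces another folding.

By minimality there are runs on both sides of $L$. Contract the edge $ab$ of the Farey graph
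to a base point. Each run then defines an element of the fundamental group, and $\lambda$ is
conjugate to the product of these elements in cyclic order. We claim that for some block, the
product over the runs of that block is non-trivial. Indeed, since blocks do not interlace,
one of them consists of cyclically consecutive runs. If all the block
products were trivial, we could delete this block and conclude by induction that $\lambda$ is
null-homotopic.

Keep a block with non-trivial product, and apply $R$ on all the others. The new folding is
essential, and its labels lie in one of the two polygons into which $L$ divides $P$.
This contradicts minimality, so $P$ is a triangle.

\smallskip
\emph{Step 2: reduction to three changes of label.}
Let $a,b,c$ be the vertices of $P$. A loop with these labels is essential if and only if its
winding number around $P$ is non-zero. This number is the signed count of its passages along any one
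side of $P$. Among the essential foldings with labels in $\{a,b,c\}$,
choose one with the fewest indices $i$ such that $\lambda_i\ne\lambda_{i+1}$.

Let $L=\{B_a=B_b\}$, and let $R$ be the reflection in $L$. It is induced by an element of
${\rm GL}(2,\ZZ)$, and it exchanges $B_a$ with $B_b$ and preserves $B_c$. The point $c$ is an
endpoint of $L$, and \eqref{off} follows from \eqref{sum}. The runs are the maximal strings of $a$'s or
of $b$'s. By means of $R$ we may give each block whichever of the labels $a,b$ we like.
This does not affect the number of changes of label involving $c$.

For each $i$ with $\{\lambda_i,\lambda_{i+1}\}=\{a,b\}$, draw an arrow from the block of
$E_i$ to the block of $E_{i+1}$. Let $\nu(\beta)$ be the number of arrows entering a block
$\beta$ minus the number leaving it. The sum of $\nu$ over the blocks labelled $b$ is the
winding number, which is not zero, while the sum over all blocks is zero. Hence there are distinct
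blocks $\beta,\beta'$ with $\nu(\beta)\ne0$ and $\nu(\beta')\neq0$.

Label $\beta$ by $b$, and all other blocks by $a$. The resulting folding has winding
number $\nu(\beta)$, so it is essential, and its changes between $a$ and $b$ correspond to the
arrows incident to $\beta$. By minimality, every arrow is incident to $\beta$. For the same reason,
every arrow is incident to $\beta'$. Since $\beta$ and $\beta'$ do not interlace, there is at most
one arrow between them in each direction. As $\nu(\beta)\neq0$, there is exactly one arrow in all.

Thus $\lambda$ passes along the side $ab$ exactly once. The same argument applies to the other
two sides, and the theorem follows.
\end{proof}

\section{Explicit comparison with the Fubini-Study metric}

We now apply Theorem~\ref{fold} to the total scalar curvature. Over $D^\circ$, the
standard formula for a torus bundle reads
\begin{align}\label{scal}
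s_g=2K_h-\frac{2\Delta_h\rho}{\rho}+\frac{|d\rho|_h^2}{2\rho^2}
-\frac12|d\Phi|_h^2-\frac14|F|^2,
\end{align}
where $K_h$ is the Gauss curvature and $F$ is the curvature of the
connection orthogonal to the orbits.

Let $g_0$ be the Fubini-Study metric with ${\rm Ric}=6g_0$, and mark its data by the subscript $0$.
Let $e_1,e_2,e_3$ generate the rotations of the homogeneous coordinates $Z_j$, so
that $e_1+e_2+e_3=0$, and put $m_j=|Z_j|^2/|Z|^2$. Then $F_0=0$ and
\begin{align*}
h_0=\sum_j(d\sqrt{m_j})^2,\qquad
G_0(e_j,e_l)=m_j\delta_{jl}-m_jm_l,\qquad
\rho_0=\sqrt{m_1m_2m_3}.
\end{align*}
The volume is $\pi^2/2$, so $8\rho_0\,dA_0$ is a probability measure. The Einstein equation
in the directions of the orbits is $\operatorname{div}(\rho_0G_0^{-1}dG_0)=-12\rho_0I$. Its trace and
trace-free parts are
\begin{align}\label{Ein}
\Delta_0\rho_0=-12\rho_0,\qquad \operatorname{div}(\rho_0\,d\Phi_0)=0,
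\end{align}
the latter being the weighted harmonic map equation. We write $B_j=B_{e_j}$.

\begin{lemma}\label{normal}
Let $t>0$ be small, and let $\mathbf n$ be the outward unit normal of
$\{\rho_0\ge t\}$. Then along $\{\rho_0=t\}$,
\begin{align*}
\rho_0\,\partial_{\mathbf n}\Phi_0=-|\nabla\rho_0|\sum_jp_j\nabla B_j,
\qquad
p_j=\frac{m_j^{-1}-1}{m_1^{-1}+m_2^{-1}+m_3^{-1}-9}\in[0,2].
\end{align*}
\end{lemma}

\begin{proof}
We have $G_0^{-1}=\sum_j m_j^{-1}e_j\otimes e_j$. In a $G_0$-orthonormal basis at a given point,
$e_j\otimes e_j=\frac12m_j(1-m_j)(I+\nabla B_j)$. Taking the trace-free parts of $G_0^{-1}$
and of its derivative, we find
\begin{align*}
\sum_j(1-m_j)\nabla B_j=0,\qquad
d\Phi_0=\frac12\sum_j(1-m_j)\,d\log m_j\otimes\nabla B_j .
\end{align*}
From $\langle dm_j,dm_l\rangle=4(m_j\delta_{jl}-m_jm_l)$ we get
$$\langle d\log m_j,d\log\rho_0\rangle=2(m_j^{-1}-3),\qquad
|d\log\rho_0|^2=\sum_j m_j^{-1}-9.$$
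Hence $d\Phi_0(\nabla\log\rho_0)=\sum_j(m_j^{-1}-1)\nabla B_j$, which is the stated formula. The
bound on $p_j$ holds because $\sum m_j^{-1}\ge18$ for small $t$.
\end{proof}

Now let $g$ be an invariant metric on a toric four-manifold with $\gamma$ essential, and
let $(\Psi,\lambda)$ be given by Theorem~\ref{fold}. Choose the signs of $a,b,c$ so that
their sum is zero, and let $T$ act on $\CP^2$ with $(e_1,e_2,e_3)=(a,b,c)$. The label changes
at exactly three corners. By a M\"obius transformation, possibly reversing orientation,
we identify $D$ with the orbit space of $\CP^2$ in such a way that the edges labelled $e_j$ make up
the side $\{m_j=0\}$.

By Lemma~\ref{local}, the functions $\rho/y$ and $\rho_0/y$ are smooth and positive on $M$ near
any point of $\partial D$. (At a corner which is not a corner for $\CP^2$, we use that
$x=r_1^2-r_2^2$ and $y^2=4r_1^2r_2^2$.) Therefore
\begin{align}\label{test}
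\tilde g=\frac{\rho_0}{\rho}\,g
\end{align}
is a smooth invariant metric in $[g]$. Its orbits have area $4\pi^2\rho_0$ and shape
$\Phi$. We write its quotient metric as $e^{2w}h_0$, and denote by a bar the average with
respect to $8\rho_0\,dA_0$.

\begin{theorem}\label{compare}
The metric \eqref{test} satisfies
\begin{align}\label{twobounds}
\int_Ms_{\tilde g}\,dV_{\tilde g}\le12\pi^2(1+\overline w),\qquad
\Vol(\tilde g)=\frac{\pi^2}2\,\overline{e^{2w}}.
\end{align}
Consequently $\int_Ms_{\tilde g}\,dV_{\tilde g}\le12\sqrt2\,\pi\Vol(\tilde g)^{1/2}$, and
equality implies that $\tilde g$ is isometric to $g_0$.
\end{theorem}

Put $D_t=\{\rho_0\ge t\}$ and $\Gamma_t=\partial D_t$. On $\Gamma_t$ we use the measure
$d\mu_t=|\nabla\rho_0|\,d\ell$, where $d\ell$ is arclength; it is unchanged by conformal changes of $h_0$.
The next lemma takes care of all the boundary terms.

\begin{lemma}\label{boundary}
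As $t\to0$, we have $\int_{\Gamma_t}\rho_0\,\partial_{\mathbf n}w\,d\ell\to0$, and
\begin{align*}
\limsup_{t\to0}\int_{\Gamma_t}
\Big\{\sum_jp_j\big(B_j(\Psi)-B_j(\Phi_0)\big)-2w\Big\}\,d\mu_t\le0 .
\end{align*}
\end{lemma}

\begin{proof}
We work in finitely many of the coordinates $z$ of Lemma~\ref{local}, applied to both
$\tilde g$ and $g_0$. Since $2r_1^2=|z|+x$ and $2r_2^2=|z|-x$, the positive function $\rho_0/y$ is
Lipschitz in $z$. So $\Gamma_t$ is a uniformly Lipschitz graph over the $x$-axis, on which
$y\asymp t$ and $d\mu_t\le C\,dx$. Near the three chosen corners $w$ is smooth in $\zeta$, and near
the other corners $w+\frac12\log|z|$ is smooth in $\zeta$. Thus
\begin{align}\label{wbound}
|w|\le C(1+|\log r|),\qquad |dw|\le C/r .
\end{align}
The first integral is therefore $O(t|\log t|)$.

By \eqref{grad} and \eqref{folding}, both $B_j(\Psi)$ and $B_j(\Phi_0)$ are $O(|\log t|)$ on $\Gamma_t$.
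The part of $\Gamma_t$ outside the lenses $N_i$ has measure $O(t)$, so it contributes
$O(t|\log t|)$ to the second integral.

Consider next a lens $N_i$ with $\lambda_i=e_j$. On $N_i$ we have
$m_j\le m_j/m_l\le Cy^2/r^2$ for $l\ne j$, and hence $p_l=\delta_{jl}+O(y^2/r^2)$ for all $l$.
As $\int_{\Gamma_t}y^2r^{-2}d\mu_t=O(t)$, replacing $p_l$ by $\delta_{jl}$ causes another error
$O(t|\log t|)$. By \eqref{folding}, the remaining integrand is at most
\begin{align}\label{remaining}
B_{v_i}(\Phi)-B_j(\Phi_0)-2w=\log\frac{\tilde G(v_i,v_i)}{e^{2w}G_0(e_j,e_j)},
\end{align}
where $\tilde G$ is the Gram form of $\tilde g$. The condition $f_1=e^{2\sigma}$ in \eqref{edge}, for
the two metrics, shows that \eqref{remaining} tends to zero at every point of $E_i$. By
\eqref{lens}, its analogue for $\Phi_0$, and \eqref{wbound}, the absolute value of \eqref{remaining} is at most
$C(1+|\log r|)$ on $N_i$. The lemma follows by dominated convergence.
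\end{proof}

\begin{proof}[Proof of Theorem~\ref{compare}]
Integrating $dV_{\tilde g}$ over the orbits gives $4\pi^2\rho_0e^{2w}dA_0$, and hence the formula
for the volume. Apply \eqref{scal} to $\tilde g$ and to $g_0$. The terms involving the orbit
area cancel, and we obtain
\begin{align}\label{diff}
e^{2w}s_{\tilde g}-24=-2\Delta_0w-\frac12\big(|d\Phi|^2-|d\Phi_0|^2\big)-\frac14e^{2w}|F|^2_{\tilde g},
\end{align}
where unmarked norms refer to $h_0$. We integrate this against $\rho_0\,dA_0$ over $D_t$.

First, by Green's formula and \eqref{Ein},
\begin{align}\label{green}
-2\int_{D_t}\rho_0\Delta_0w=24\int_{D_t}\rho_0w-2\int_{\Gamma_t}w\,d\mu_t
-2\int_{\Gamma_t}\rho_0\,\partial_{\mathbf n}w\,d\ell .
\end{align}

Second, write $\Psi=\exp_{\Phi_0}\xi$, where $\xi$ is locally Lipschitz. At almost every point,
a tangent vector $X$ determines a Jacobi field $J$ along $u\mapsto\exp_{\Phi_0}(u\xi)$ with
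$J(0)=d\Phi_0(X)$, $J'(0)=\nabla_X\xi$ and $J(1)=d\Psi(X)$. The curvature of $\H^2$ is negative
and the tangential part of $J'$ is constant, so $(|J|^2)''\ge2|J'|^2\ge2(X|\xi|)^2$. Together with
\eqref{folding}, this yields
\begin{align*}
|d\Phi|^2\ge|d\Psi|^2\ge|d\Phi_0|^2+2\langle d\Phi_0,\nabla\xi\rangle+\big|d|\xi|\big|^2 .
\end{align*}
By \eqref{Ein}, Lemma~\ref{normal} and the convexity of $B_j$,
\begin{align*}
\int_{D_t}\rho_0\langle d\Phi_0,\nabla\xi\rangle
=-\int_{\Gamma_t}\sum_jp_j\,dB_j(\xi)\,d\mu_t
\ge-\int_{\Gamma_t}\sum_jp_j\big(B_j(\Psi)-B_j(\Phi_0)\big)\,d\mu_t .
\end{align*}

We insert these two inequalities and \eqref{green} into the integral of \eqref{diff}, and let $t\to0$.
By Lemma~\ref{boundary}, the result is
\begin{align}\label{final}
\frac1{4\pi^2}\int_Ms_{\tilde g}\,dV_{\tilde g}
+\int_D\Big(\frac12\big|d|\xi|\big|^2+\frac14e^{2w}|F|_{\tilde g}^2\Big)\rho_0\,dA_0
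\le3(1+\overline w).
\end{align}
This proves \eqref{twobounds}. The second assertion follows from
\begin{align}\label{jensen}
1+\overline w\le e^{\overline w}\le\big(\overline{e^{2w}}\big)^{1/2}.
\end{align}

Finally, suppose that equality holds. Then \eqref{jensen} forces $w\equiv0$. Since $w$ is unbounded
near any corner other than the three chosen ones, $k=3$. We may therefore repeat the argument with
$(\Psi,\lambda)=(\Phi,\gamma)$; this leaves $\tilde g$ unchanged, because $\rho_0$ is symmetric
in the $m_j$. By \eqref{final}, $F=0$ and the distance $|\xi|$ from $\Phi_0$ to $\Phi$ is constant.
At a corner the matrix \eqref{reduced} is a multiple of the identity for both metrics, so this
distance is zero. Thus $\tilde g$ and $g_0$ have the same quotient metric and the same Gram form, and both
connections are flat. They are isometric over $D^\circ$, and the isometry extends
to the metric completions, which are $M$ and $\CP^2$.
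\end{proof}

For the lower bounds we use Sung's equivariant form of the surgery theorem \cite{Sung}, in the
following case: if $M_1,M_2$ are closed $T$-manifolds of the same dimension with $Y_T(M_1),Y_T(M_2)\ge0$, and $M$ is
obtained by gluing them equivariantly along an orbit of codimension at least three, then
\begin{align}\label{sung}
Y_T(M)\ge\min\{Y_T(M_1),Y_T(M_2)\}.
\end{align}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
If $\gamma$ is essential, Theorem~\ref{compare} gives
$Y(M,[g])\le Y_T(M,[g])\le12\sqrt2\,\pi$ for every invariant class, together with the statement
about equality. In all cases $Y_T(M)\le8\sqrt6\,\pi$, since Aubin's radial test functions
\cite{Aubin} are invariant when centered at a fixed point.

Consider the following two operations on loops:
\begin{align*}
\text{(i)}\ \ (\dots,a,\dots)\mapsto(\dots,a,v,a,\dots),\qquad
\text{(ii)}\ \ (\dots,a,b,\dots)\mapsto(\dots,a,v,b,\dots).
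\end{align*}
The first is realized by gluing on $S^4$, with loop $(a,v)$, along a circle orbit with
stabilizer $a$; this is a surgery on that circle. The second is the connected sum, at a
fixed point, with the projective plane having loop $(a,v,b)$.

Every $\gamma$ arises from a loop of length two, which corresponds to $S^4$, by these
operations. Indeed, suppose $k\ge3$. If $\gamma$ lies in one edge of the Farey graph, it
comes from a shorter loop by (i). Otherwise take the smallest convex union of Farey triangles
containing $\gamma$. It has a vertex $v$ belonging to only one of its triangles. By minimality $\gamma$ visits $v$, and
the two neighboring terms of $\gamma$ are equal or adjacent. So again $\gamma$ comes from a shorter loop.

Einstein metrics minimize \eqref{Yam} in their conformal classes \cite{Obata}, so
$Y_T(S^4)\ge8\sqrt6\,\pi$ and $Y_T(\CP^2)\ge12\sqrt2\,\pi$. By \eqref{sung},
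$Y_T(M)\ge12\sqrt2\,\pi$ for every $M$. If $\gamma$ is not essential, then only (i) is needed,
because a null-homotopic loop in a graph must backtrack. In this case \eqref{sung} gives
$Y_T(M)\ge8\sqrt6\,\pi$, which completes the proof of the theorem. Moreover, $M$ is then obtained
from $S^4$ by surgeries, so its signature is zero. This proves the corollary.
\end{proof}

\begin{remark}{\em
The invariant $Y_T(M)$ depends on the action and not only on $M$. For example,
$2\#\CP^2\,\#\,2\#\overline{\CP}{}^2$ has an action with null-homotopic loop, obtained by applying (i) to the first
Hirzebruch surface. It also has one whose loop goes in opposite directions around two Farey
triangles which share exactly one vertex.}
\end{remark}

\begin{thebibliography}{LeB97}

\bibitem[Aub76]{Aubin}
Thierry Aubin.
\newblock \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire.
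\newblock {\em J. Math. Pures Appl.}, 55:269--296, 1976.

\bibitem[CS26]{ChuStern}
Adrian Chun-Pong Chu and Daniel Stern.
\newblock A variational construction for Einstein metrics on connected sums of $S^2\times S^2$.
\newblock arXiv:2610.29882, 2026.

\bibitem[Fuj00]{Fujiki}
Akira Fujiki.
\newblock Compact self-dual manifolds with torus actions.
\newblock {\em J. Differential Geom.}, 55:229--324, 2000.

\bibitem[GL98]{GurskyLeBrun}
Matthew J. Gursky and Claude LeBrun.
\newblock Yamabe invariants and spin$^c$ structures.
\newblock {\em Geom. Funct. Anal.}, 8:965--977, 1998.

\bibitem[HeV93]{HebeyVaugon}
Emmanuel Hebey and Michel Vaugon.
\newblock Le probl\`eme de Yamabe \'equivariant.
\newblock {\em Bull. Sci. Math.}, 117:241--286, 1993.

\bibitem[HV12]{HV}
Nobuhiro Honda and Jeff Viaclovsky.
\newblock Toric LeBrun metrics and Joyce metrics.
\newblock arXiv preprint, August 2012.

\bibitem[Joy95]{Joyce}
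Dominic D. Joyce.
\newblock Explicit construction of self-dual $4$-manifolds.
\newblock {\em Duke Math. J.}, 77:519--552, 1995.

\bibitem[Kob87]{Kobayashi}
Osamu Kobayashi.
\newblock Scalar curvature of a metric with unit volume.
\newblock {\em Math. Ann.}, 279:253--265, 1987.

\bibitem[LeB91]{LeBrun1991}
Claude LeBrun.
\newblock Explicit self-dual metrics on $\CP_2\#\cdots\#\CP_2$.
\newblock {\em J. Differential Geom.}, 34:223--253, 1991.

\bibitem[LeB97]{LeBrun1997}
Claude LeBrun.
\newblock Yamabe constants and the perturbed Seiberg-Witten equations.
\newblock {\em Comm. Anal. Geom.}, 5:535--553, 1997.

\bibitem[LS26]{LiSun}
Mingyang Li and Song Sun.
\newblock Compact toric Einstein four-manifolds.
\newblock arXiv:2610.10425, 2026.

\bibitem[Oba71]{Obata}
Morio Obata.
\newblock The conjectures on conformal transformations of Riemannian manifolds.
\newblock {\em J. Differential Geom.}, 6:247--258, 1971.

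\bibitem[OR70]{OR}
Peter Orlik and Frank Raymond.
\newblock Actions of the torus on $4$-manifolds. I.
\newblock {\em Trans. Amer. Math. Soc.}, 152:531--559, 1970.

\bibitem[Po86]{Poon}
Y.~Sun Poon.
\newblock Compact self-dual manifolds with positive scalar curvature.
\newblock {\em J. Differential Geom.}, 24:97--132, 1986.

\bibitem[SZ13]{SchoenZhou}
Richard Schoen and Xin Zhou.
\newblock Convexity of reduced energy and mass angular momentum inequalities.
\newblock {\em Ann. Henri Poincar\'e}, 14:1747--1773, 2013.

\bibitem[Sun06]{Sung}
Chanyoung Sung.
\newblock Surgery and equivariant Yamabe invariant.
\newblock {\em Differential Geom. Appl.}, 24:271--287, 2006.

\bibitem[Via10]{Viaclovsky}
Jeff Viaclovsky.
\newblock Monopole metrics and the orbifold Yamabe problem.
\newblock {\em Ann. Inst. Fourier}, 60:2503--2543, 2010.

\end{thebibliography}
\end{document}
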